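\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Po}{\mathcal{P}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{A Characterization of Finite EI Categories of Finite Representation Type by Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a finite EI category, with any number of objects and with automorphism groups of invertible order, has finite representation type. We compute the zero relations of its category algebra, after which Bongartz's criterion applies. If all morphisms are monomorphisms, or all are epimorphisms, the answer depends only on the permutation characters of the morphism sets and is independent of the characteristic. If all morphisms are both, then in every characteristic a connected category of finite representation type is a transporter category.
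\end{abstract}

\section{Introduction}

A \textit{finite EI category} is a category with finitely many morphisms whose endomorphisms are invertible. We ask when its category algebra over an algebraically closed field $k$ has finite representation type. The answers for groups, quivers and posets are due to Higman, Gabriel and Loupias \cite{Loupias}.

Suppose that the automorphism groups have orders invertible in $k$. Li \cite{Li1} computed the ordinary quiver of $k\C$ from the characters of these groups and showed that there are no relations exactly when $\C$ is a free EI category. This settles the question for free categories. Dietrich \cite{Dietrich} and Li \cite{Li2} studied categories with two or three objects, also in modular characteristic, and Li \cite{Li3} treated transporter categories. For a general category one needs to know the relations.

We attach to $\C$ a finite category with zero, its \textit{character diagram} $\R(\C)$. The objects of $\R(\C)$ are the irreducible characters of the automorphism groups. Our main tool is a rule for composition in $\R(\C)$: a composite vanishes precisely when the corresponding edge of a certain tree divides two sums of character degrees in the same proportion. The rule covers all triples of objects except those of one special shape, where a direct test is used. In the following statement, $\Gamma_{xy}$ is the bipartite graph of multiplicities in the permutation bimodule $k\C(x,y)$.

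\begin{theorem}\label{A}
Let $\C$ be a finite EI category whose automorphism groups have orders invertible in $k$. Then $k\C$ has finite representation type if and only if
\begin{enumerate}
\item every $\Gamma_{xy}$ is a disjoint union of Dynkin diagrams; and
\item the diagram $\R(\C)$ produced by the algorithm of Section 4 has no crown, and its universal cover has no critical convex subcategory.
\end{enumerate}
In this case $k\C$ is Morita equivalent to the linearization of $\R(\C)$.
\end{theorem}

Condition (2) is the combinatorial test of Bongartz \cite{Bongartz2}, which we use as it stands. What is new is the computation of the diagram. It has the following consequence, which applies to posets, acyclic quivers, orbit categories, fusion systems, and finite categories of injections or of surjections.

\begin{theorem}\label{B}
Suppose in addition that all morphisms of $\C$ are monomorphisms, or that all are epimorphisms. Then the automorphism groups and the permutation characters of the bisets $\C(x,y)$ determine whether $k\C$ has finite representation type, and the answer is the same for all $k$ in which the group orders are invertible. In the finite case these data also determine a presentation of the basic algebra, the same for all such $k$.
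\end{theorem}

Thus the composition law of $\C$ need not be known. We show by examples that this fails for general EI categories.

Call a category \textit{cancellative} if every morphism is both a monomorphism and an epimorphism. For these categories we obtain a complete list outside characteristics $2$ and $3$, with no assumption on the group orders.

\begin{theorem}\label{Cthm}
Let $\C$ be a finite connected cancellative category.
\begin{enumerate}
\item In any characteristic, if $k\C$ has finite representation type, then $\C$ is equivalent to the transporter category $G\ltimes\Po$ of a finite group $G$ acting on a finite connected poset $\Po$.
\item Suppose that the characteristic of $k$ is not $2$ or $3$ and that $\C$ is not equivalent to a group. Then $k\C$ has finite representation type if and only if $\C$ is equivalent to some $G\ltimes\Po$ with $|G|$ invertible in $k$ and $\Po$ a connected poset of finite representation type.
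\end{enumerate}
\end{theorem}

These results do not solve the whole problem. For categories that are not cancellative we obtain only a necessary condition in modular characteristic (Corollary \ref{modular}), and we do not separate tame from wild type.

Section 2 defines the character diagram and recalls the results we use. Section 3 proves the composition rule. Section 4 contains the algorithm and the proofs of Theorems \ref{A} and \ref{B}, and Section 5 proves Theorem \ref{Cthm}. Section 6 gives the counterexamples.

Modules are finite dimensional left modules, and morphisms are composed from right to left. Categories are taken to be skeletal, which does not affect the Morita type. We write $G_x=\C(x,x)$, and $x<y$ if $x\ne y$ and $\C(x,y)\neq\emptyset$. This is a partial order.

\section{Character Diagrams}

\noindent\textbf{Convention:} \textit{In Sections 2, 3 and 4 all the groups $G_x$ have orders invertible in $k$.}

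\medskip
Let $n$ be the product of these orders and put $\mathcal O=\mathbb Z[1/n,e^{2\pi i/n}]$. Fix a ring homomorphism $\mathcal O\to k$. For a complex irreducible character $\chi\in\Irr(G_x)$ the idempotent
\[
e_\chi=\frac{\chi(1)}{|G_x|}\sum_{g\in G_x}\chi(g^{-1})\,g
\]
lies in $\mathcal OG_x$. The images of these elements are the primitive central idempotents of $kG_x$, and the simple module belonging to $e_\chi$ has dimension $\chi(1)$.

For a finite $(G_y,G_x)$-biset $X$ and characters $\chi\in\Irr(G_x)$, $\psi\in\Irr(G_y)$, put
\[
m_X(\chi,\psi)=\frac{1}{|G_x||G_y|}\sum_{g\in G_x,\,h\in G_y}\overline{\chi(g)\psi(h)}\;\bigl|\{\alpha\in X: h\alpha g=\alpha\}\bigr|.
\]
Then
\begin{equation}\label{dim}
\dim e_\psi\, kX\, e_\chi=\chi(1)\,\psi(1)\,m_X(\chi,\psi).
\end{equation}
This is standard over $\mathbb C$. It holds over $k$ because the rank of an idempotent matrix over $\mathcal O$ is preserved by $\mathcal O\to k$. When $X=\C(x,y)$ we omit the subscript. Since permutation characters are real, $m(\bar\chi,\bar\psi)=m(\chi,\psi)$.

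\begin{definition}
For $x<y$, the graph $\Gamma_{xy}$ has vertex set $\Irr(G_x)\sqcup\Irr(G_y)$ and has $m(\chi,\psi)$ edges joining $\chi$ to $\psi$. We say that $\C$ satisfies (D) if every $\Gamma_{xy}$ is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$.
\end{definition}

\begin{lemma}\label{basic}
If $k\C$ has finite representation type, then $\C$ satisfies \textup{(D)}. If $\C$ satisfies \textup{(D)} and $x<y$, then $m(\chi,\psi)\leqslant 1$ for all $\chi,\psi$, and at least one of $G_x$, $G_y$ acts transitively on $\C(x,y)$.
\end{lemma}

\begin{proof}
By (\ref{dim}), the algebra of the full subcategory on $\{x,y\}$ is Morita equivalent to the path algebra of $\Gamma_{xy}$, with edges oriented from $x$ to $y$. By Gabriel's theorem, (D) says that all these subcategories have finite type. Finite type passes to full subcategories \cite[Proposition 6.1]{Li1}. Dynkin diagrams have no multiple edges, and transitivity follows from \cite[Corollaries 6.2 and 6.4]{Li1}.
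\end{proof}

\begin{definition}
Let $\C$ satisfy (D). The \textit{character diagram} $\R(\C)$ has object set $\bigsqcup_x\Irr(G_x)$. There is a zero morphism between any two objects. There is one further morphism $\chi\to\psi$ if $m(\chi,\psi)=1$, and none otherwise. The composite of nonzero morphisms $\chi\to\psi\to\omega$ is nonzero if and only if
\begin{equation}\label{comp}
e_\omega\, k\C\, e_\psi\, k\C\, e_\chi\neq 0.
\end{equation}
\end{definition}

Choose primitive idempotents $f_\chi\in kG_xe_\chi$ and let $f$ be their sum. Then $A=f\,k\C\,f$ is the basic algebra of $k\C$. Its quiver has no oriented cycles, and $\dim f_\psi Af_\chi=m(\chi,\psi)\leqslant 1$. Since $e_\chi\in kG_x f_\chi kG_x$, condition (\ref{comp}) is equivalent to $f_\omega Af_\psi Af_\chi\ne0$. Hence $\R(\C)$ is the \textit{ray category} of $A$ in the sense of \cite{BGRS}. Its \textit{linearization} $k\R(\C)$ is the algebra with basis the nonzero morphisms and with product given by composition.

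We recall some terminology from \cite{Bongartz3}. A \textit{crown} is a periodic infinite sequence of nonzero morphisms in which consecutive terms alternately share their target and their source, and no term factors through an adjacent term. The \textit{universal cover} is formed from walks in the quiver, two parallel paths being identified when their composites are equal and nonzero. A \textit{critical} category is a member of the Bongartz--Happel--Vossieck list \cite{Bongartz2, HV}. None of these notions involves the field.

\begin{theorem}[{\cite{BGRS, Bongartz2, BG}; see \cite{Bongartz3}}]\label{known}
Let $A$ be a basic finite dimensional $k$-algebra whose quiver has no oriented cycles and whose Cartan invariants are at most $1$. Let $\R$ be its ray category. Then $A$ has finite representation type if and only if $\R$ has no crown and the universal cover of $\R$ has no critical convex subcategory. In this case $A\cong k\R$.
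\end{theorem}

It remains to decide (\ref{comp}).

\section{Composition in the Character Diagram}

In this section $\C$ satisfies (D), and $x<y<z$ are fixed objects.

\begin{definition}
The triple $(x,y,z)$ is \textit{left regular} if the equivalence relation
\[
\alpha\sim\alpha'\iff\beta\alpha=\beta\alpha'
\]
on $\C(x,y)$ is the same for all $\beta\in\C(y,z)$. It is \textit{right regular} if $(z,y,x)$ is left regular in $\C^{op}$. It is \textit{irregular} if it is neither.
\end{definition}

\begin{lemma}\label{regular}
The triple is left regular if all morphisms $y\to z$ are monomorphisms, or if $G_z$ is transitive on $\C(y,z)$. Dually, it is right regular if all morphisms $x\to y$ are epimorphisms, or if $G_x$ is transitive on $\C(x,y)$. In an irregular triple, $G_y$ is transitive on both $\C(x,y)$ and $\C(y,z)$.
\end{lemma}

\begin{proof}
A monomorphism defines the equality relation. For $l\in G_z$, the morphisms $\beta$ and $l\beta$ define the same relation. The last assertion now follows from Lemma \ref{basic}.
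\end{proof}

Suppose that the triple is left regular, and put $X=\C(x,y)/\!\sim$. The relation is invariant under $G_x$. It is invariant under $h\in G_y$ because $\beta$ and $\beta h$ define the same relation. So $X$ is a $(G_y,G_x)$-biset, and every $\beta\in\C(y,z)$ induces an injective map of right $G_x$-sets $X\to\C(x,z)$. As $X$ is a quotient of $\C(x,y)$, we have $m_X\leqslant 1$.

Fix $\chi\in\Irr(G_x)$. Let $T$ be the full subgraph of $\Gamma_{yz}$ with vertex set $T_y\sqcup T_z$, where
\[
T_y=\{\psi\in\Irr(G_y): m_X(\chi,\psi)=1\},\qquad
T_z=\{\omega\in\Irr(G_z): m(\chi,\omega)=1\}.
\]
By (D) it is a forest. For a set $S$ of characters write $\deg S=\sum_{\sigma\in S}\sigma(1)$.

\begin{definition}
Let $\psi\in T_y$ and $\omega\in T_z$ be joined by an edge. Remove this edge from $T$, and let $T'$ be the vertex set of the component containing $\psi$. The edge is \textit{balanced} if
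\[
\frac{\deg (T'\cap T_y)}{\deg T_y}=\frac{\deg (T'\cap T_z)}{\deg T_z}
\]
as rational numbers.
\end{definition}

\begin{proposition}\label{key}
Let $(x,y,z)$ be left regular, and let $\chi\to\psi\to\omega$ be nonzero morphisms of $\R(\C)$ lying over $x,y,z$. Their composite is nonzero if and only if $\psi\in T_y$, $\omega\in T_z$, and the edge joining them is not balanced.
\end{proposition}

\begin{proof}
Put $M=kXe_\chi$ and $N=k\C(x,z)e_\chi$. For $\beta\in\C(y,z)$ let $\beta_*:M\to N$ be the injective map induced by $\beta$. The composite is zero exactly when $e_\omega\beta_*e_\psi=0$ for all $\beta$. This is the case if $\psi\notin T_y$ or $\omega\notin T_z$, since then $e_\psi M=0$ or $e_\omega N=0$. So assume that $\psi\in T_y$ and $\omega\in T_z$.

\medskip\noindent\textbf{The projections $\pi_\beta$.}
Let $\Omega$ be the set of $G_x$-orbits on $\C(x,z)$. Then $N=\bigoplus_{o\in\Omega}N_o$, where $N_o$ is the span of the orbit $o$ multiplied by $e_\chi$. By Lemma \ref{basic}, $\C(x,z)$ is a single biset orbit. Hence $G_z$ permutes the spaces $N_o$ transitively.

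The image of $X$ under $\beta$ is a union of orbits, forming a subset $\Delta_\beta\subseteq\Omega$. Define $\beta^*:N\to M$ by sending $\beta\alpha$ to the class of $\alpha$ and all other morphisms in $\C(x,z)$ to zero. Then $\beta^*\beta_*=1_M$, and $\pi_\beta=\beta_*\beta^*$ is the coordinate projection onto $\bigoplus_{o\in\Delta_\beta}N_o$. In particular
\begin{equation}\label{ratio}
\frac{|\Delta_\beta|}{|\Omega|}=\frac{\dim M}{\dim N}.
\end{equation}

Extend $\beta\mapsto\beta_*$ and $\beta\mapsto\beta^*$ linearly to $k\C(y,z)$. For $h\in G_y$ and $l\in G_z$ we have $(l\beta h)_*=l\,\beta_*\,h$ and $(l\beta h)^*=h^{-1}\beta^*\,l^{-1}$. Therefore, for $\sigma\in\Irr(G_y)$ and $\tau\in\Irr(G_z)$,
\[
e_\tau\beta_*e_\sigma=(e_\tau\beta e_\sigma)_*,\qquad
e_\sigma\beta^*e_\tau=(e_{\bar\tau}\beta e_{\bar\sigma})^*.
\]
Both maps vanish unless $\sigma$ and $\tau$ are adjacent in $\Gamma_{yz}$.

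Let $\eta=\sum_{\sigma\in T'\cap T_y}e_\sigma$ and $\varepsilon=\sum_{\tau\in T'\cap T_z}e_\tau$, and put $M'=\eta M$ and $N'=\varepsilon N$. Since $T$ is a forest, $\omega\notin T'$, and the edge joining $\psi$ to $\omega$ is the only edge of $T$ leaving $T'$. Consequently, as maps between $M$ and $N$,
\begin{equation}\label{cross}
\varepsilon\beta_*(1-\eta)=0,\qquad (1-\eta)\beta^*\varepsilon=0,\qquad
(1-\varepsilon)\beta_*\eta=e_\omega\beta_*e_\psi.
\end{equation}
By (\ref{dim}), the edge is balanced if and only if
\begin{equation}\label{bal}
\dim M'=\frac{\dim M}{\dim N}\,\dim N'.
\end{equation}

\medskip\noindent\textbf{A zero composite gives a balanced edge.}
Suppose that the composite is zero. By (\ref{cross}), $\beta_*M'\subseteq N'$ and $\beta^*N'\subseteq M'$ for every $\beta$. Thus every $\pi_\beta$ preserves $N'$. Moreover $M'=\beta^*\beta_*M'\subseteq\beta^*N'$, so $\beta^*N'=M'$ and $\pi_\beta N'=\beta_*M'$.

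Partition $\Omega$ into classes by putting two points together when they belong to the same sets $\Delta_\beta$. Since $l\Delta_\beta=\Delta_{l\beta}$, the group $G_z$ permutes the classes, and it does so transitively. The coordinate projection $\pi_b$ belonging to a class $b$ is a product of operators $\pi_\beta$ and $1-\pi_\beta$. It therefore preserves $N'$, and $N'=\bigoplus_b\pi_bN'$. As $N'$ is $G_z$-stable, these summands all have the same dimension. The classes all have the same size, and $\Delta_\beta$ is a union of classes. Hence
\[
\dim M'=\dim\pi_\beta N'=\frac{|\Delta_\beta|}{|\Omega|}\dim N'.
\]
By (\ref{ratio}) this is (\ref{bal}).

\medskip\noindent\textbf{A balanced edge gives a zero composite.}
Suppose that (\ref{bal}) holds. The graph $T$ and all the dimensions involved are independent of the field, so we may first take $k=\mathbb C$. Use the Hermitian forms for which $X$ and $\C(x,z)$ are orthonormal bases. Then $\beta^*$ is the adjoint of $\beta_*$, and $\eta,\varepsilon$ are orthogonal projections.

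Since $\varepsilon$ commutes with $G_z$, its diagonal blocks on the spaces $N_o$ all have the same trace. With $\|\cdot\|$ denoting the Hilbert--Schmidt norm, (\ref{ratio}) and (\ref{cross}) give
\begin{align*}
\frac{\dim M}{\dim N}\dim N'=\tr(\varepsilon\pi_\beta)
&=\|\varepsilon\beta_*\|^2=\|\varepsilon\beta_*\eta\|^2\\
&=\|\beta_*\eta\|^2-\|(1-\varepsilon)\beta_*\eta\|^2
=\dim M'-\|e_\omega\beta_*e_\psi\|^2.
\end{align*}
So (\ref{bal}) forces $e_\omega\beta_*e_\psi=0$. In other words, $e_\omega\beta e_\psi\alpha e_\chi=0$ in $\mathbb C\C$ for all $\alpha\in\C(x,y)$ and $\beta\in\C(y,z)$. These are identities in $\mathcal O\C$, so they hold in $k\C$ as well.
\end{proof}

The first implication was proved over the given field, while the second passes through $\mathbb C$. Together they show that no additional zero relation can appear at a regular triple in positive characteristic.

For the remaining triples we use a direct test.

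\begin{proposition}\label{irregular}
Let $\chi\to\psi\to\omega$ be nonzero morphisms over an arbitrary triple $x<y<z$, with $m(\chi,\omega)=1$.
\begin{enumerate}
\item If $\psi$ is the only character of $G_y$ with $m(\chi,\psi)=m(\psi,\omega)=1$, then the composite is nonzero.
\item The composite is nonzero if and only if $e_\omega\beta e_\psi\alpha e_\chi\ne0$ for some $\alpha\in\C(x,y)$ and $\beta\in\C(y,z)$. In characteristic zero this is equivalent to
\[
\sum_{g\in G_x,\,h\in G_y,\,l\in G_z}\overline{\chi(g)\psi(h)\omega(l)}\;
\bigl|\{(\beta,\alpha): l\beta h\alpha g=\beta\alpha\}\bigr|\neq0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\C(x,z)$ is a single biset orbit, all its elements factor through $y$. Hence
\[
0\neq e_\omega k\C e_\chi=\sum_{\sigma\in\Irr(G_y)}e_\omega k\C e_\sigma k\C e_\chi,
\]
which proves (1).

The first part of (2) restates (\ref{comp}). For the second part, work over $\mathbb C$, and let $S_\beta$ be the linear map $\alpha\mapsto e_\omega\beta e_\psi\alpha e_\chi$ from $\mathbb C\C(x,y)$ to $\mathbb C\C(x,z)$. The adjoint of composition with $\beta$ sends a morphism to the sum of its preimages. Expanding the three idempotents therefore shows that $\sum_\beta\tr(S_\beta^*S_\beta)$ is the displayed sum multiplied by $\chi(1)\psi(1)\omega(1)/(|G_x||G_y||G_z|)$. It vanishes exactly when all $S_\beta$ do.
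\end{proof}

\section{The Algorithm}

The diagram $\R(\C)$ is constructed as follows.

\medskip\noindent\textbf{Step 1}: Compute the graphs $\Gamma_{xy}$ from the permutation characters. If (D) fails, stop: the representation type is infinite.

\medskip\noindent\textbf{Step 2}: Take the irreducible characters of the groups $G_x$ as objects. Take the identities and the edges of the graphs $\Gamma_{xy}$, oriented from $x$ to $y$, as the nonzero morphisms. A composite $\chi\to\psi\to\omega$ is zero if $m(\chi,\omega)=0$.

\medskip\noindent\textbf{Step 3}: For each left regular triple $x<y<z$ and each $\chi\in\Irr(G_x)$, form the forest $T$. The nonzero composites starting at $\chi$ over this triple correspond to the edges of $T$ that are not balanced. For right regular triples do the same in $\C^{op}$.

\medskip\noindent\textbf{Step 4}: For the irregular triples apply Proposition \ref{irregular}.

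\medskip
The following two examples illustrate Step 3.

\begin{example}\label{inj}
Let $k$ have characteristic different from $2$ and $3$. Put $X_0=X_1=\{1\}$, $X_2=\{1,2\}$ and $X_3=\{1,2,3\}$. Let $\C$ have objects $0,1,2,3$, with $\C(i,j)$ the set of injections $X_i\to X_j$ for $i\leqslant j$, and empty for $i>j$.

Write $a$ and $v$ for the characters of $G_0$ and $G_1$. Write $w_1,w_2$ for the trivial and sign characters of $S_2$, and $t_1,u,t_2$ for the trivial, two-dimensional and sign characters of $S_3$. The ordinary quiver is
\[
\xymatrix@R=8pt{ & & w_1\ar[r]\ar[dr] & t_1\\
a\ar[r] & v\ar[ur]\ar[dr] & & u\\
& & w_2\ar[r]\ar[ur] & t_2}
\]
For $\chi=v$ and the triple $1<2<3$, the forest $T$ is the path $t_1-w_1-u-w_2$, with $\deg T_y=2$ and $\deg T_z=3$. For its three edges, from left to right, the fractions to be compared are
\[
1\text{ and }\tfrac23,\qquad \tfrac12\text{ and }\tfrac13,\qquad \tfrac12\text{ and }0.
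\]
No edge is balanced. So the square commutes, and the only other generating relation is that $v\to w_2\to t_2$ is zero.

The algebra satisfies the separation condition, so it has a preprojective component \cite{BL}. Using the same letters for the coordinates, its Tits form is
\[
\bigl(a-\tfrac v2\bigr)^2+\bigl(t_1-\tfrac{w_1}2\bigr)^2+\bigl(t_2-\tfrac{w_2-v}2\bigr)^2
+\tfrac34\bigl(w_1-\tfrac{2u+2v}3\bigr)^2+\tfrac34\bigl(w_2-\tfrac{2u+v}3\bigr)^2+\tfrac{u^2}3+\tfrac{v^2}{12}.
\]
This form is positive definite, so $k\C$ has finite type by \cite{Bongartz1}.
\end{example}

\begin{example}
Balanced edges do occur, even when all morphisms are monomorphisms. Let $V$ be the Klein four-group, with characters $1,\kappa,\lambda,\kappa\lambda$, and let the characteristic be different from $2$. Put $G_x=\ker\lambda$, $G_y=V$ and $G_z=V\wr C_2$. Let
\[
H=\{(s,t)\in V\times V:\kappa(s)=\kappa(t)\lambda(t)\},
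\]
and let $H_0$ be the kernel of the first projection $H\to V$. Set
\[
\C(x,y)=V,\qquad \C(y,z)=G_z/H_0,\qquad \C(x,z)=V\sqcup V.
\]
Here $V=H/H_0$ acts on $G_z/H_0$ from the right, $G_z$ acts on $V\sqcup V$ in the usual way, and $G_x$ acts by translations. The composite of $gH_0$ and $\alpha$ is $g\alpha$, where $\alpha$ is placed in the first copy of $V$.

The components of the three graphs have types $A_1$, $A_3$, $A_5$ and $D_4$. For the nontrivial character $\chi$ of $G_x$, the forest $T$ is the path $\omega_1-\kappa-\omega_2-\kappa\lambda$. Here $\omega_1$ and $\omega_2$ have degree $2$ and are induced from the characters $(\kappa,1)$ and $(\kappa\lambda,1)$ of $V\times V$. The middle edge is balanced, since $\frac12=\frac24$. Thus $\chi\to\kappa\to\omega_2$ is zero, although $m(\chi,\omega_2)=1$.
\end{example}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{A}]
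Condition (1) is (D), which is necessary by Lemma \ref{basic}. Suppose that it holds. By Propositions \ref{key} and \ref{irregular}, the algorithm produces the character diagram. We saw in Section 2 that this is the ray category of the basic algebra of $k\C$, and that this algebra satisfies the hypotheses of Theorem \ref{known}. That theorem gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Replacing $\C$ by $\C^{op}$ if necessary, we may assume that all morphisms are monomorphisms. Then every triple is left regular with $X=\C(x,y)$, and Step 4 is never used. Steps 1--3 involve only the integers $m(\chi,\psi)$ and $\chi(1)$. These are determined by the groups and the permutation characters and do not depend on $k$. The same is therefore true of (D) and of $\R(\C)$, and Theorem \ref{A} finishes the proof.
\end{proof}

The same argument gives independence of the characteristic under a weaker hypothesis.

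\begin{corollary}\label{noirr}
Suppose that $\C$ has no irregular triple. Then whether $k\C$ has finite type does not depend on the field $k$ in which the group orders are invertible. This applies, for instance, if $G_y$ is transitive on $\C(x,y)$ whenever $x<y$.
\end{corollary}

\begin{proof}
Only Steps 1--3 are used, and the quotient bisets occurring in Step 3 do not depend on $k$. The last assertion follows from Lemma \ref{regular}.
\end{proof}

\section{Cancellative Categories}

In this section the characteristic of $k$ is arbitrary. A finite cancellative category is EI, because a finite cancellative monoid is a group. Both $G_x$ and $G_y$ act freely on $\C(x,y)$, so for $x<y$ the number
\[
n_{xy}=\frac{|\C(x,y)|}{|G_x|}\cdot\frac{|\C(x,y)|}{|G_y|}
\]
is a product of two positive integers. The \textit{comparability graph} of $\C$ has the objects as vertices, and an edge labelled $n_{xy}$ for each pair $x<y$. The first lemma is a form of Tits' dimension count.

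\begin{lemma}\label{count}
Let $\C$ be cancellative and of finite representation type.
\begin{enumerate}
\item For $x<y$, a group of maximal order among $G_x$ and $G_y$ acts regularly on $\C(x,y)$. The ratio of the larger order to the smaller is $n_{xy}$, and $n_{xy}\leqslant 3$.
\item The comparability graph has no induced cycle of length at least $4$.
\item Along an induced path of the comparability graph, $|G_x|$ changes at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\D$ be the full subcategory on the vertices of an induced path, or of an induced cycle of length at least $4$. It has finite type by \cite[Proposition 2.4]{Li2}. It contains no triple $x<y<z$, since such a triple would form a triangle.

Given integers $a_x\geqslant0$, not all zero, consider the representations of $\D$ whose value at $x$ is the free module $(kG_x)^{a_x}$. They form the vector space
\[
\bigoplus_{x<y}\Hom_{kG_y}\bigl(k\C(x,y)^{a_x},(kG_y)^{a_y}\bigr).
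\]
This space has dimension $\sum_{x<y}|\C(x,y)|a_xa_y$, because $\dim\Hom_{kG}(U,kG)=\dim U$ for every $kG$-module $U$. The isomorphism classes are the orbits of the group $\prod_xGL_{a_x}(kG_x)$, which has dimension $\sum_x|G_x|a_x^2$ and in which the scalars act trivially. There are finitely many orbits, so
\[
q(a)=\sum_x|G_x|a_x^2-\sum_{x<y}|\C(x,y)|a_xa_y>0.
\]

Replacing the coordinates by their absolute values does not increase $q$. Hence the integral form $q$ is positive on all nonzero rational vectors, and so it is positive definite. The substitution $b_x=|G_x|^{1/2}a_x$ turns it into
\[
\sum_x b_x^2-\sum_{x<y}\sqrt{n_{xy}}\,b_xb_y .
\]
Thus the labelled graph of $\D$ is a Dynkin diagram, possibly not simply laced. It is not a cycle, its labels are at most $3$, and at most one label exceeds $1$. Finally, $n_{xy}\leqslant3$ forces one of the two factors of $n_{xy}$ to be $1$, which gives (1). Statements (2) and (3) follow.
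\end{proof}

We now remove objects one at a time, as in the dismantling of a poset.

\begin{lemma}\label{vertex}
Let $\C$ be connected, cancellative and of finite representation type. There is an object $x$ whose neighbours in the comparability graph are pairwise comparable and have automorphism groups of order at least $|G_x|$.
\end{lemma}

\begin{proof}
If the graph is complete, choose $x$ with $|G_x|$ minimal. Suppose that it is not. It is chordal by Lemma \ref{count}(2). By Dirac's theorem \cite{Dirac}, it has two distinct nonadjacent vertices $x,x'$ such that the neighbours of each are pairwise adjacent. If neither has the required property, they have neighbours $y,y'$ with $|G_y|<|G_x|$ and $|G_{y'}|<|G_{x'}|$.

Any two objects are joined by a shortest path, and such a path is induced. By Lemma \ref{count}, any two distinct group orders therefore have ratio $2$ or $3$. Three distinct orders would give a ratio of at least $4$, so exactly two orders occur. The objects $x,x'$ have the larger one and $y,y'$ have the smaller one.

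By Lemma \ref{count}(3), all objects on a shortest path from $y$ to $y'$ have the smaller order. So $x$ and $x'$ are joined by a path whose inner vertices all have the smaller order. A shortest path of this kind is induced, and it has an inner vertex because $x$ and $x'$ are not adjacent. The order changes twice along it, contradicting Lemma \ref{count}(3).
\end{proof}

\begin{proposition}\label{faithful}
Let $\C$ be connected, cancellative and of finite representation type. There is a faithful functor $F$ from $\C$ to a finite group $G$, with $F(G_w)=G$ for some object $w$.
\end{proposition}

\begin{proof}
We use induction on the number of objects, the case of one object being clear. Take $x$ as in Lemma \ref{vertex}. The statement is unchanged on passing to $\C^{op}$, so we may assume that some object lies above $x$. The objects above $x$ form a chain. Let $y$ be the least of them and fix $\alpha\in\C(x,y)$.

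Since $|G_y|\geqslant|G_x|$, the group $G_y$ is transitive on $\C(x,y)$, and so $\alpha G_x\subseteq G_y\alpha$. Let $z>x$. Then $z\geqslant y$, and $\C(y,z)\alpha$ is a nonempty subset of $\C(x,z)$ that is stable under $G_z$ and $G_x$. By Lemma \ref{count}(1) it is all of $\C(x,z)$. As $\alpha$ is an epimorphism, the map
\[
\C(y,z)\longrightarrow\C(x,z),\qquad\beta\longmapsto\beta\alpha
\]
is bijective. It is also bijective for every other $z\neq x$, both sets being empty.

Let $\C'$ be the full subcategory obtained by deleting $x$. We have shown that its inclusion has a left adjoint $L:\C\to\C'$, which is the identity on $\C'$ and whose unit at $x$ is $\alpha$. All components of the unit are monomorphisms, so $L$ is faithful. The category $\C'$ is cancellative and of finite type. It is connected because the neighbours of $x$ are pairwise comparable. Compose $L$ with the functor given by the induction hypothesis for $\C'$.
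\end{proof}

Recall that if $G$ acts on a poset $\Po$, the \textit{transporter category} $G\ltimes\Po$ has object set $\Po$, and its morphisms $p\to q$ are the elements $g\in G$ with $gp\leqslant q$.

\begin{proof}[Proof of Theorem \ref{Cthm}]
(1) Take $F$ as in Proposition \ref{faithful}, and let $\Po=\bigsqcup_xG/F(G_x)$. For elements in the copies indexed by $x$ and $y$, define
\[
gF(G_x)\leqslant hF(G_y)\iff h^{-1}g\in F(\C(x,y)).
\]
This is well defined, reflexive and transitive because $F$ is a functor. It is antisymmetric because $\C$ is skeletal and EI. The group $G$ acts on $\Po$ by left multiplication.

Let $p_x$ be the trivial coset in the copy indexed by $x$. The morphisms $p_x\to p_y$ in $G\ltimes\Po$ are the elements of $F(\C(x,y))$, and every object is isomorphic to some $p_x$. As $F$ is faithful, it induces an equivalence $\C\to G\ltimes\Po$. Since $\C$ is connected, $G$ permutes the components of $\Po$ transitively. It fixes $p_w$, so $\Po$ is connected.

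(2) Li \cite[Theorem 4.12]{Li3} proved the following for a connected poset $\Po$ with more than one element, in characteristic different from $2$ and $3$: the category $G\ltimes\Po$ has finite type if and only if $|G|$ is invertible in $k$ and $\Po$ has finite type. Combine this with (1).
\end{proof}

Lemma \ref{count} also shows that for $p\geqslant5$ the hypothesis on group orders in Theorem \ref{B} is a restriction only at the extreme objects.

\begin{corollary}\label{modular}
Let $k$ have characteristic $p\geqslant5$. Suppose that all morphisms of $\C$ are monomorphisms and that $k\C$ has finite type. Then $p$ does not divide $|G_x|$ for any non-maximal object $x$. The dual statement holds for epimorphisms.
\end{corollary}

\begin{proof}
Suppose that $x<y$ and that $p$ divides $|G_x|$. The group $G_x$ acts freely on $\C(x,y)$. By \cite[Theorem 1.1]{Li2}, one of $G_x$, $G_y$ is transitive on this set, and for one of them all $p$-elements act trivially. The latter must be $G_y$, so its image $\bar G$ in the symmetric group of $\C(x,y)$ has order prime to $p$.

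Since $p$ divides $|\C(x,y)|$, the group $G_y$ is not transitive. Hence $G_x$ acts regularly, and $\bar G$, which commutes with it, acts freely. Replacing $G_y$ by $\bar G$ gives a cancellative quotient of the full subcategory on $\{x,y\}$. It has finite type, but its label is $|G_x|/|\bar G|\geqslant p$. This contradicts Lemma \ref{count}(1).
\end{proof}

\section{The Role of the Hypotheses}

Without the assumption on monomorphisms, even the bisets themselves do not determine the representation type.

\begin{example}
Let $\C'$ have the same objects, groups and bisets as the category $\C$ of Example \ref{inj}. Change only the following composites: for $i\in\{0,1\}$, $\alpha\in\C(i,2)$ and $\beta\in\C(2,3)$, let $\beta\alpha$ be the map whose value is the point of $X_3$ missed by $\beta$. This rule is compatible with the actions of $S_2$ and $S_3$ and with the morphism $0\to1$, so $\C'$ is an EI category.

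The triple $1<2<3$ is left regular, and now $X$ is a single point. By Proposition \ref{key}, the composite $v\to w_2\to u$ is zero, while $v\to w_1\to u$ and $v\to w_1\to t_1$ are nonzero. Factoring out the vertex $t_2$ and the arrow $w_2\to u$ leaves the path algebra of
\[
\xymatrix@R=6pt{a\ar[dr] & & & t_1\\
& v\ar[r]\ar[dl] & w_1\ar[ur]\ar[dr] & \\
w_2 & & & u}
\]
which has type $\tilde D_5$. Thus $k\C'$ has infinite type, whereas $k\C$ has finite type.
\end{example}

At an irregular triple the diagram can depend on a characteristic that divides no group order. So Step 4 cannot be replaced by a rule independent of $k$.

\begin{example}
Let $L$ be the group of affine transformations of $\mathbb F_7$, which has order $42$, and let $Z=\{\pm1\}$. Put $G_x=G_z=Z$ and $G_y=L\times Z$. Let
\[
\C(x,y)=\C(y,z)=\mathbb F_7\times Z,\qquad \C(x,z)=Z.
\]
Every copy of $Z$ acts by multiplication on the factor $Z$. The group $L$ acts on $\mathbb F_7$, through inverses when it acts from the right. Define
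\[
(j,\epsilon)\circ(i,\delta)=\begin{cases}\ \ \epsilon\delta & i\neq j,\\ -\epsilon\delta& i=j.\end{cases}
\]

As $L$ is doubly transitive, $k[\mathbb F_7]$ is the sum of the constants and the simple module of functions with sum zero. Condition (D) holds, and each of the two characters of $Z$ gives a block whose quiver is a square. For the nontrivial character, composition is the bilinear form on $k[\mathbb F_7]$ with matrix $J-2I$, where $J$ is the all-ones matrix. This matrix acts as $-2$ on the functions with sum zero and as $5$ on the constants. The square therefore commutes in characteristic zero, but has a zero relation in characteristic $5$.
\end{example}

In this example the representation type is finite in both characteristics. We do not know whether the conclusion of Corollary \ref{noirr} holds for all finite EI categories.

\end{document}
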